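\documentclass[a4paper]{amsart}

\title[The Segal conjecture for the topological Singer construction]
{A simple proof of the Segal conjecture\\ for the topological Singer construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\SP}{P}
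\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
Lun{\o}e-Nielsen and Rognes proved that
$\epsilon_B \colon B \to (B^{\wedge p})^{tC_p}$ and
$\Gamma \colon (B^{\wedge p})^{C_p} \to (B^{\wedge p})^{hC_p}$ are $p$-adic
equivalences whenever $B$ is a bounded below spectrum with $H_*(B;\F_p)$ of
finite type.  We give a proof, uniform in~$p$, whose only computational inputs
are the cohomology of $C_p$ and Milnor's description of the dual Steenrod
algebra~$\A_*$.  The continuous homology of $(H\F_p^{\wedge p})^{tC_p}$ is a
compact algebra under~$\A_*$, which makes it injective over the Steenrod
algebra.  The connectedness of $BC_p$ gives two relations in this algebra, which
force its invariants to be~$\F_p$.  No spectral sequence, $\Ext$-calculation or
topological Hochschild homology is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
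\tableofcontents

\section{Introduction}
Fix a prime~$p$, and let the cyclic group $C_p$ act on the smash power
$B^{\wedge p}$ of a spectrum~$B$ by rotating the factors.  Our subject is the
natural map
$$
\epsilon_B \colon B \longto R_+(B) = (B^{\wedge p})^{tC_p}
$$
of Lun{\o}e-Nielsen and Rognes \cite{LNR}.  They named its target the
\emph{topological Singer construction}.  The map itself is now known as the
\emph{Tate diagonal}.

\subsection{The Segal conjecture for smash powers}
Suppose that $B$ is bounded below, and that its mod~$p$ homology is finite in
each degree.  The main theorem of their paper, \cite[5.13]{LNR}, states that
$\epsilon_B$ and the comparison map
$$
\Gamma \colon (B^{\wedge p})^{C_p} \longto (B^{\wedge p})^{hC_p}
$$
are then $p$-adic equivalences.  For the sphere spectrum this is the Segal
conjecture for~$C_p$.  We prove the full statement in Theorem~\ref{thm_main}.

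\subsection{The continuous homology algebra}
The theorem reduces quickly to the case of the Eilenberg--Mac\,Lane spectrum
$H = H\F_p$.  We treat that case by means of the graded ring
$$
M = \pi_*(H \wedge H^{\wedge p})^{tC_p} \,,
$$
which is compact in each degree and carries an action of the Steenrod
algebra~$\A$.  The Tate diagonal gives an $\A$-linear ring homomorphism
$\A_* \to M$.  Its existence already implies that $M$ is an injective
$\A$-module (Proposition~\ref{prop_injective}).  By the five lemma, it then
suffices to show that the only $\A$-invariant elements of $M$ are the constants.

The reason for this is a pair of relations
$$
t \pm \xi_1 t^p \pm \xi_2 t^{p^2} \pm \dots = 0
\qquad\text{and}\qquad
u \pm \tau_0 t \pm \tau_1 t^p \pm \dots = 0
$$
in~$M$, between the generators $u$, $t$ of $H^*(BC_p)$ and Milnor's generators
of~$\A_*$ (Proposition~\ref{prop_relations}).  They hold because any two
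equivariant maps $EC_p \to (BC_p)^p$ are equivariantly homotopic.  The ring $M$
is topologically generated by $\A_*$, $u$ and $t^{\pm1}$, and the relations let
us discard $u$ and replace $t$ by~$t^{p^n}$.  Since $t^{p^n}$ is invariant under
all operations of low degree, the invariants of $M$ can then be read off from
those of~$\A_*$ (Proposition~\ref{prop_invariants}).  We never need to calculate
$M$ itself.

\subsection{Outline of the paper}
In \S\ref{sec_steenrod} and \S\ref{sec_tate} we state the standard facts that we
use about the Steenrod algebra and the Tate construction.  The new argument is
in \S\ref{sec_homology}, where we study~$M$.  In \S\ref{sec_segal} we pass from
homology to homotopy, and from $H$ to a general~$B$.

\subsection{Notation}
We work in the $\infty$-category of spectra, with sphere spectrum~$S$.  We write
$\tau_{\ge k} X \to X \to \tau_{<k} X$ for the Postnikov cofiber sequence, and
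$X/p$ for $S/p \wedge X$.  A map is a \emph{$p$-adic equivalence} if it becomes
an equivalence after smashing with~$S/p$.  The group $C_p$ acts cyclically on
$p$-th powers, and trivially on any spectrum for which no action is mentioned.

(Co-)homology has $\F_p$-coefficients unless others are shown, and $B$ is
\emph{of finite type over~$\F_p$} if each $H_j(B)$ is finite.  Modules are
graded left modules, and cohomological degree~$j$ counts as degree~$-j$.  The
Steenrod algebra $\A = H^*(H)$ acts on $H_*(B) = \pi_*(H \wedge B)$ through the
left hand factor.  This applies in particular to $\A_* = H_*(H)$.  Polynomial
and exterior algebras are written $P(-)$ and $E(-)$.  Signs marked $\pm$ will
never matter.

\subsection{History of the theorem and of the method}
The case $B = S$ is due to Lin \cite{Lin} for $p=2$ and to Gunawardena
\cite{Gun} for odd~$p$, and Jones and Wegmann \cite{JW} treated finite spectra.
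Lun{\o}e-Nielsen and Rognes use the Nishida relations to identify the continuous
cohomology of $R_+(B)$ with the algebraic Singer construction on $H^*(B)$.  They
then apply the $\Tor$-equivalence of Adams, Gunawardena and Miller \cite{AGM}
and an inverse limit of Adams spectral sequences.  We bypass all three steps,
and in particular neither use nor reprove that identification.  Nikolaus and
Scholze \cite[III.1.7]{NS} removed the finite type hypothesis by reducing to
$B = H$, a case they took from \cite{LNR}.  Our passage from $H$ to $B$ is the
easy part of their reduction.

Other proofs for $B = H$ were found by Hahn and Wilson \cite{HW} and Carrick
\cite{Car} for $p=2$, and by Angelini-Knoll and Zou \cite{AKZ} for odd~$p$.  The
simplest earlier proof known to us is that of Nikolaus \cite{Nik}, by descent
along $H^{\wedge p} \to \THH(\F_p)$.  It takes as given B{\"o}kstedt's
periodicity theorem, the calculation by Hesselholt and Madsen of
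$\THH(\F_p)^{tC_p}$ and of the cyclotomic Frobenius, and Lawson's Tate diagonal
for covering spaces.  From these it determines a cosimplicial ring and its
cohomology, which is the input to a descent spectral sequence.  As recalled in
\cite{Nik}, the calculations for $\THH(\F_p)$ rest either on $\A_*$ together
with its Dyer--Lashof operations, or on polynomial functoriality and
$\mathrm{TR}$.  The present proof starts directly from Milnor's theorem, and
needs none of these further results and no descent.

Several of our ingredients are old.  Under the identification made in
\cite{LNR}, Propositions~\ref{prop_injective} and~\ref{prop_invariants} are dual
to the theorem of \cite{AGM} for a free module.  The plan of working over the
finite subalgebras $\A(n)$, and using periodicity there, comes from
\cite{LDMA} and \cite{AGM}.  The retraction in Proposition~\ref{prop_injective}
is a familiar device from the theory of Hopf modules, and
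Proposition~\ref{prop_hurewicz} is the usual way to exploit an injective
$\A$-module.  The ring structure on $M$, and the multiplicativity of the Tate
diagonal in homology, are studied in detail in \cite{LNR2}.  A limit over
ever longer periods $p^n$ also occurs in \cite{HW} and \cite{Nik}.  What we
believe to be new is the use of the ring map $\A_* \to M$ and the two relations
in place of any calculation with the Singer construction.

\section{The Steenrod algebra} \label{sec_steenrod}
This section collects classical facts about $\A_*$ and the finite sub Hopf
algebras of~$\A$, in a notation that covers all primes.

\subsection{Milnor's generators}
We have $H^*(BC_p) = E(u) \otimes P(t)$, with $u \in H^1$ and $t \in H^2$, and
$$
\Lambda = \pi_* H^{tC_p} = E(u) \otimes P(t, t^{-1}) \,.
$$
For $p=2$ the relation $u^2 = 0$ is to be replaced by $u^2 = t$.  Put
$x_{2j} = t^j$ and $x_{2j+1} = u t^j$, and let $b_j \in H_j(BC_p)$ be dual
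to~$x_j$.  Viewed as maps from $\Sigma^\infty_+ BC_p$ to $\Sigma H$ and
$\Sigma^2 H$, the classes $u$ and $t$ induce homomorphisms
$u_*, t_* \colon H_*(BC_p) \to \A_*$.

\begin{thm}[Milnor \cite{Mil}] \label{thm_milnor}
There is an isomorphism
$\A_* \cong P(\xi_1, \xi_2, \dots) \otimes E(\tau_0, \tau_1, \dots)$, with
$|\xi_i| = 2p^i-2$ and $|\tau_i| = 2p^i-1$.  With $\xi_0 = 1$, the coproduct is
given by
$$
\psi(\xi_k) = \sum_{i=0}^k \xi_{k-i}^{p^i} \otimes \xi_i \,,
\qquad
\psi(\tau_k) = \tau_k \otimes 1 + \sum_{i=0}^k \xi_{k-i}^{p^i} \otimes \tau_i \,.
$$
Moreover, $t_*(b_{2p^i}) = \pm\xi_i$ and $u_*(b_{2p^i}) = \pm\tau_i$ for
$i\ge0$, and $u_*(b_1) = \pm1$.  All other classes $t_*(b_j)$ and $u_*(b_j)$ are
zero.
\end{thm}

For $p=2$ the relation $\tau_i^2 = 0$ is to be replaced by
$\tau_i^2 = \xi_{i+1}$, so that the $\tau_i$ are the usual polynomial generators.

\subsection{The finite subalgebras}
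Let $\A(n) \subset \A$ be generated by
$\beta, \SP^1, \SP^p, \dots, \SP^{p^{n-1}}$, where $\beta = \Sq^1$ and
$\SP^i = \Sq^{2i}$ for $p=2$.  These are finite sub Hopf algebras with
union~$\A$.  The dual $\A(n)_*$ is the quotient of $\A_*$ by the ideal generated
by the classes
\begin{equation} \label{equ_generators}
\xi_1^{p^n}, \ \xi_2^{p^{n-1}}, \ \dots, \ \xi_n^p
\qquad\text{and}\qquad
\xi_i, \ \tau_i \quad\text{for $i > n$} \,,
\end{equation}
see \cite{Mil} or \cite[Ch.~15]{Mar}.

\begin{dfn}
Let $\theta_n \in \A(n)$ be a nonzero operation of the largest possible
cohomological degree.  The \emph{invariants} $L^{\A(n)}$ of an
$\A(n)$-module~$L$ are the elements killed by the augmentation ideal.  We define
$L^{\A}$ in the same way.
\end{dfn}

The following are general properties of finite connected Hopf algebras.

\begin{prop}[{\cite[4.4]{MM}, \cite[Ch.~12]{Mar}}] \label{prop_hopf}
\leavevmode
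\begin{itemize}
\item[(a)] The $\A(n)$-modules $\A$ and $\A(n)_*$ are free.
\item[(b)] The tensor product of a free $\A(n)$-module with any $\A(n)$-module
is free for the diagonal action.
\item[(c)] A projective $\A(n)$-module $L$ is injective, and satisfies
$L^{\A(n)} = \theta_n L$.
\end{itemize}
\end{prop}

\begin{lemma} \label{lem_dual}
The $\A(n)$-module $\A_*$ is free, and $\A_*^{\A(n)}$ is the subalgebra
generated by the classes~\eqref{equ_generators}.
\end{lemma}

\begin{proof}
The module $\A_* = H_*(H)$ is contragredient to $\A = H^*(H)$.  By
Proposition~\ref{prop_hopf}(a) it is a sum of shifted copies of $\A(n)_*$.  Hence
it is free, with the same Poincar{\'e} series as
$\A(n)_* \otimes \A_*^{\A(n)}$.  A class $a$ is invariant if and only if
$\psi(a)$ maps to $1 \otimes a$ in $\A(n)_* \otimes \A_*$, and the coproduct
formulas show that this holds for the classes~\eqref{equ_generators}.  The
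subalgebra $C$ that they generate satisfies $\A_* \cong \A(n)_* \otimes C$
additively, so it contains all the invariants.
\end{proof}

\section{The Tate construction} \label{sec_tate}
For a spectrum $X$ with $C_p$-action, $X^{tC_p}$ is the cofiber of the norm map
$X_{hC_p} \to X^{hC_p}$.  We first put a topology on its homotopy groups, and
then list the formal properties of the Tate diagonal.

\subsection{Postnikov towers}

\begin{lemma} \label{lem_limit}
Let $X \to \{X_k\}_k$ be an equivariant map to a tower of spectra with
$C_p$-action, such that the connectivity of $X \to X_k$ tends to infinity
with~$k$.  Then $X^{tC_p} \simeq \holim_k X_k^{tC_p}$.
\end{lemma}

\begin{proof}
The corresponding claim holds for homotopy fixed points because they preserve
limits, and for homotopy orbits because they preserve connectivity.  Compare
\cite[I.2.6]{NS}.
\end{proof}

\begin{dfn}
A spectrum is \emph{degreewise $p$-finite} if it is bounded below and each of
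its homotopy groups is a finite $p$-group.  For such a spectrum $X$ with a
$C_p$-action, let $I_k \subset \pi_* X^{tC_p}$ be the kernel of the map to
$\pi_* (\tau_{<k} X)^{tC_p}$.  Equivalently, $I_k$ is the image of
$\pi_* (\tau_{\ge k} X)^{tC_p}$.  We topologize each $\pi_d X^{tC_p}$ by taking
these subgroups as a neighborhood basis of zero.
\end{dfn}

The Tate cohomology groups of a finite $C_p$-module are finite, so each
$\pi_d (\tau_{<k} X)^{tC_p}$ is finite.  Lemma~\ref{lem_limit} therefore shows
that
$$
\pi_d X^{tC_p} \cong \lim_k \pi_d (\tau_{<k} X)^{tC_p}
$$
is a compact Hausdorff group.  Equivariant maps induce continuous homomorphisms.
All topological terms will be applied one degree at a time.

\subsection{The Tate diagonal}
For a spectrum $Z$ with trivial action, let $c \colon Z \to Z^{hC_p} \to
Z^{tC_p}$ be the canonical map.

\begin{prop}[{\cite[I.3.1, III.1.1--4, III.3.1, IV.3.1]{NS}}] \label{prop_formal}
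\leavevmode
\begin{itemize}
\item[(a)] The functor $(-)^{tC_p}$ and the transformation
$(-)^{hC_p} \to (-)^{tC_p}$ are lax symmetric monoidal.
\item[(b)] The functor $R_+(B) = (B^{\wedge p})^{tC_p}$ is exact.
\item[(c)] Up to homotopy there is a unique natural transformation
$\epsilon_B \colon B \to R_+(B)$ for which $\epsilon_S$ is the unit map.  It is
lax symmetric monoidal.
\item[(d)] If $B = \Sigma^\infty_+ Y$ for a space~$Y$, then $\epsilon_B$ is $c$
followed by the map induced by the diagonal $\delta \colon Y \to Y^p$.
\end{itemize}
\end{prop}

None of this depends on the Segal conjecture.  Part~(b) holds because the cross
terms in a $p$-th power are induced from the trivial group, and (c) and~(d) come
from the Yoneda lemma.

To define $\Gamma$, one refines $B^{\wedge p}$ to a genuine $C_p$-spectrum with
geometric fixed points naturally equivalent to~$B$.  B{\"o}kstedt's model is the
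one used in \cite{LNR}.  Like any genuine $C_p$-spectrum, it has a homotopy
cartesian Tate square \cite{GM}
\begin{equation} \label{equ_square}
\xymatrix{
(B^{\wedge p})^{C_p} \ar[r] \ar[d]_{\Gamma}
  & \Phi^{C_p}(B^{\wedge p}) \simeq B \ar[d] \\
(B^{\wedge p})^{hC_p} \ar[r] & R_+(B) \rlap{\,.}
}
\end{equation}
The right hand map is the definition of $\epsilon_B$ in \cite{LNR}.  It is
natural and unital, so it agrees with the map in
Proposition~\ref{prop_formal}(c).  See also \cite[III.1.5]{NS}.

\section{The continuous homology of $R_+(H)$} \label{sec_homology}
We introduce the ring~$M$, find topological generators and two relations for
it, and deduce that it is an injective $\A$-module with invariants~$\F_p$.

\subsection{Multiplicative structure}

\begin{dfn}
For $B$ bounded below and of finite type over~$\F_p$, let
$$
M(B) = \pi_* (H \wedge B^{\wedge p})^{tC_p} \,.
$$
This is a module over $\Lambda = M(S)$, and $\A$ acts on it through the left
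hand factor~$H$.  Let $\epsilon_* \colon H_*(B) \to M(B)$ be induced by
\begin{equation} \label{equ_epsilon}
H \wedge B \xrightarrow{\ c \wedge \epsilon_B\ }
H^{tC_p} \wedge (B^{\wedge p})^{tC_p} \longto (H \wedge B^{\wedge p})^{tC_p} \,.
\end{equation}
We abbreviate $M(H)$ to~$M$.
\end{dfn}

In the language of \cite{LNR}, $M(B)$ is the continuous homology of $R_+(B)$.
It is compact, since $H \wedge B^{\wedge p}$ is degreewise $p$-finite.  Like
$R_+$, and for the same reason, the functor
$B \mapsto (H \wedge B^{\wedge p})^{tC_p}$ is exact: the cross terms are still
induced after smashing with~$H$.  The suspension isomorphism
$\Sigma M(B) \cong M(\Sigma B)$ comes from the equivariant map
$\Sigma(B^{\wedge p}) \to (\Sigma B)^{\wedge p}$.  It is thus continuous, and a
homeomorphism by compactness.  Hence any map $B \to \Sigma^j H$ induces a
continuous $\Lambda$-linear homomorphism $M(B) \to M$ of degree~$-j$, compatible
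with~$\epsilon_*$.

\begin{lemma} \label{lem_ring}
\leavevmode
\begin{itemize}
\item[(a)] $M$ is a graded commutative ring.  The Steenrod operations on $M$ are
continuous and satisfy the Cartan formula, and $\Lambda \to M$ and
$\epsilon_* \colon \A_* \to M$ are $\A$-linear ring homomorphisms.
\item[(b)] The $I_k \subset M$ are ideals with $I_1^k \subset I_k$, and
$\Lambda \to M/I_1$ is an isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
The spectrum $X = H \wedge H^{\wedge p}$ is a connective commutative ring
spectrum with $C_p$-action.  An operation $\theta$ acts by the equivariant map
$\theta \wedge 1$, hence continuously.  The Cartan formula follows by smashing
the identity $\theta \mu = \sum \mu (\theta' \wedge \theta'')$, where $\mu$ is
the product on~$H$, with the product on~$H^{\wedge p}$.  The map $H \to X$ and
the composite~\eqref{equ_epsilon} are multiplicative, and are natural for maps
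of spectra in the left hand factor.  This proves~(a).

The product $\tau_{\ge j} X \wedge \tau_{\ge k} X \to X$ lifts equivariantly to
$\tau_{\ge j+k} X$, so $I_j I_k \subset I_{j+k}$, with $I_0 = M$.  Finally,
$H \to X \to \tau_{<1} X$ is an equivalence.
\end{proof}

From here on, elements of $\Lambda$ and $\A_*$ keep their names when mapped
to~$M$.

\subsection{Generators and relations}

\begin{lemma} \label{lem_dense}
The subring of $M$ generated by $\Lambda$ and $\A_*$ is dense.
\end{lemma}

\begin{proof}
The $\Lambda$-linear extension $\Lambda \otimes H_*(K) \to M(K)$ of $\epsilon_*$
is an isomorphism for $K = S$.  By exactness it is an isomorphism for all finite
spectra~$K$.  It therefore suffices to find, for each~$k$, a finite spectrum $K$
and a map $f \colon K \to H$ such that $M(K) \to M/I_k$ is surjective.

Choose $K$ finite and connective, with $H_*(f)$ surjective in degrees below~$k$.
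Since $H \wedge H$ is a free $H$-module, there is an $H$-module map
$s \colon H \wedge H \to H \wedge K$ that is a section of $1 \wedge f$ on
homotopy in those degrees.  Taking $p$-th smash powers over~$H$ gives
equivariant maps
$$
H \wedge H^{\wedge p} \longto H \wedge K^{\wedge p}
\xrightarrow{\ 1 \wedge f^{\wedge p}\ } H \wedge H^{\wedge p} \,.
$$
By the K{\"u}nneth theorem, the composite becomes an equivalence after
applying~$\tau_{<k}$.  Hence it induces an injective endomorphism of $M/I_k$.
This endomorphism is also surjective, as $M/I_k$ is finite in each degree.  So
$M(K) \to M/I_k$ is surjective.
\end{proof}

\begin{prop} \label{prop_relations}
There are convergent expansions
$$
t = \sum_{i\ge1} \pm\, \xi_i \, t^{p^i}
\qquad\text{and}\qquad
u = \sum_{i\ge0} \pm\, \tau_i \, t^{p^i}
$$
in~$M$.
\end{prop}

\begin{proof}
Let $Y = BC_p$, with trivial action.  The quotient map $\rho \colon EC_p \to Y$
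and a constant map $\rho_0 \colon EC_p \to Y$ are both equivariant.  They define
classes in $\pi_0 (H \wedge Y_+)^{hC_p} = [BC_{p+}, H \wedge Y_+]$, and $[\rho]$
is the Hurewicz map.  The basis $\{b_j\}$ splits $\tau_{<k}(H \wedge Y_+)$ as
$\bigvee_{j<k} \Sigma^j H$, and the components of the Hurewicz map are the dual
classes $\pm x_j$.  Hence
$$
[\rho] = \sum_{j\ge0} \pm\, x_j b_j
\qquad\text{and}\qquad
[\rho_0] = b_0
$$
in $\pi_0 (H \wedge Y_+)^{tC_p}$, where the series converges.

Projection to the first factor identifies equivariant maps $EC_p \to Y^p$ with
arbitrary maps $EC_p \to Y$.  Since $EC_p$ is contractible and $Y$ is connected,
$\delta\rho$ and $\delta\rho_0$ are therefore equivariantly homotopic.  The
homomorphism
$\delta_* \colon \pi_* (H \wedge Y_+)^{tC_p} \to M(\Sigma^\infty_+ Y)$ is
continuous and $\Lambda$-linear, and takes $b_j$ to $\epsilon_*(b_j)$ by
Proposition~\ref{prop_formal}(d).  Thus
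$$
\sum_{j\ge0} \pm\, x_j \, \epsilon_*(b_j) = \epsilon_*(b_0)
$$
in $M(\Sigma^\infty_+ Y)$.  Now apply the continuous homomorphisms
$M(\Sigma^\infty_+ Y) \to M$ induced by $t \colon \Sigma^\infty_+ Y \to
\Sigma^2 H$ and $u \colon \Sigma^\infty_+ Y \to \Sigma H$, and insert the values
of $t_*(b_j)$ and $u_*(b_j)$ from Theorem~\ref{thm_milnor}.
\end{proof}

\begin{cor} \label{cor_dense}
For every $n\ge0$, the subring of $M$ generated by $\A_*$ and $t^{\pm p^n}$ is
dense.
\end{cor}

\begin{proof}
Let $D_n$ be the closure of this subring.  The second expansion shows that
$u \in D_0$, so $D_0 = M$ by Lemma~\ref{lem_dense}.  The $p^n$-th power of the
first expansion reads
$$
t^{p^n} = \sum_{i\ge1} \pm\, \xi_i^{p^n} t^{p^{n+i}} \,.
$$
Hence $D_{n+1}$ contains $t^{p^n}$, and also
$t^{-p^n} = (t^{p^n})^{p-1} t^{-p^{n+1}}$.  So $D_{n+1} = D_n$.
\end{proof}

\subsection{The Steenrod module structure}

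\begin{prop} \label{prop_injective}
The module $M$ is projective over each $\A(n)$, and injective over~$\A$.
\end{prop}

\begin{proof}
The $\A$-linear maps $m \mapsto 1 \otimes m$ and $a \otimes m \mapsto am$
exhibit $M$ as a retract of $\A_* \otimes M$.  By Lemma~\ref{lem_dual} and
Proposition~\ref{prop_hopf}, $M$ is therefore projective and injective
over~$\A(n)$.

Let $L \subset L'$ be $\A$-modules, and let $f \colon L \to M$ be $\A$-linear.
The degree-preserving $\F_p$-linear maps $L' \to M$ form a product of groups of
the form~$M_d$, hence a compact space.  The $\A(n)$-linear extensions of $f$ form
a nonempty subset, which is closed because the operations are continuous.  These
subsets decrease with~$n$, so they have a common element.  That element is an
$\A$-linear extension of~$f$.
\end{proof}

\begin{prop} \label{prop_invariants}
$M^{\A} = \F_p\{1\}$.
\end{prop}

\begin{proof}
The unit is invariant, and nonzero since $M/I_1 \cong \Lambda$.  Let $x \in M_d$
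be invariant, and fix $k\ge1$.  The terms of the series in
Proposition~\ref{prop_relations} tend to zero and $t$ is invertible, so there is
an $r\ge0$ such that $\xi_i, \tau_i \in I_k$ for all $i > r$.  Choose
$q = p^m > \max(k, |d|)$, and put $n = m+r$.

By Propositions~\ref{prop_injective} and~\ref{prop_hopf}(c) we can write
$x = \theta_n y$.  By Corollary~\ref{cor_dense}, $y$ is a limit of finite sums
$\sum_j a_j t^{jp^n}$ with $a_j \in \A_*$.  The class $t^{p^n}$ is
$\A(n)$-invariant, since $\beta t = 0$ and its total Steenrod power is
$t^{p^n} + t^{p^{n+1}}$.  Multiplication by it, or by its inverse, is therefore
$\A(n)$-linear.  As $\theta_n$ is continuous, one of the finite sums satisfies
$$
x \equiv \sum_j \theta_n(a_j) \, t^{jp^n} \mod I_k \,.
$$

By Lemma~\ref{lem_dual}, each $\theta_n(a_j)$ is a polynomial in the
classes~\eqref{equ_generators}.  The only ones among these that can be nonzero
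modulo $I_k$ are the $\xi_i^{p^{n+1-i}}$ with $1 \le i \le r$, and they are
powers of~$\xi_i^q$.  By Lemma~\ref{lem_ring}(b) we have
$\xi_i \equiv \lambda_i t^{1-p^i}$ modulo~$I_1$ for some $\lambda_i \in \F_p$,
and so $\xi_i^q \equiv \lambda_i t^{q(1-p^i)}$ modulo~$I_k$.  Hence $x$ is
congruent modulo $I_k$ to an element of degree~$d$ in $P(t^q, t^{-q})$.  Such an
element is constant, because $|d| < q$.

Thus $x \in \F_p\{1\} + I_k$ for every~$k$.  Finite subsets of $M_d$ are closed,
so $x \in \F_p\{1\}$.
\end{proof}

\section{The Segal conjecture for smash powers} \label{sec_segal}
Two inductions over Postnikov towers complete the proof.  The first varies the
left hand factor of $H \wedge H^{\wedge p}$, and the second varies the spectrum
that is raised to the $p$-th power.

\subsection{From homology to homotopy}
Each Postnikov section of a degreewise $p$-finite spectrum is built from
suspensions of $H$ by finitely many cofiber sequences.  If $B$ is bounded below
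and of finite type over~$\F_p$, then $B/p$ is degreewise $p$-finite.  This
follows from Serre's form of the Hurewicz theorem, since
$H_*(B/p; \Z) \cong H_*(B)$.

\begin{prop} \label{prop_hurewicz}
For each degreewise $p$-finite spectrum~$Z$ there is a natural isomorphism
$$
\kappa_Z \colon \pi_* (Z \wedge H^{\wedge p})^{tC_p}
\overset{\cong}\longto \Hom_{\A}(H^*(Z), M) \,.
$$
\end{prop}

\begin{proof}
A cohomology class $y \colon Z \to \Sigma^j H$ induces a homomorphism $y_*$ from
the left hand side to~$M$.  Let $\kappa_Z(z)$ send $y$ to $y_*(z)$.  This is
natural, commutes with suspension, and is an isomorphism for $Z = H$.  Both sides
take cofiber sequences to long exact sequences, the right hand side by
Proposition~\ref{prop_injective}.  By the five lemma, $\kappa$ is an isomorphism
for each $\tau_{<k} Z$.

Each side is the limit of its values on the $\tau_{<k} Z$.  On the right this
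holds because $H^*(Z) = \colim_k H^*(\tau_{<k} Z)$.  On the left it follows from
Lemma~\ref{lem_limit}, since $\lim^1$ vanishes for towers of compact Hausdorff
groups and continuous homomorphisms.
\end{proof}

\begin{cor} \label{cor_H}
The map $\epsilon_H \colon H \to R_+(H)$ is an equivalence.
\end{cor}

\begin{proof}
Take $Z = S/p$.  Its cohomology is an extension of two shifted copies of~$\F_p$.
By Propositions~\ref{prop_injective} and~\ref{prop_invariants},
$$
\pi_*(R_+(H)/p) \cong \Hom_{\A}(H^*(S/p), M)
$$
has total dimension two over~$\F_p$.  The ring map $\epsilon_H$ makes
$\pi_* R_+(H)$ an $\F_p$-algebra, so $\pi_*(R_+(H)/p)$ is an extension of two
shifted copies of $\pi_* R_+(H)$.  That algebra is therefore one-dimensional, and
is spanned by its unit.
\end{proof}

\subsection{The main theorem}

\begin{thm} \label{thm_main}
If $B$ is bounded below and of finite type over~$\F_p$, then both
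$$
\epsilon_B \colon B \longto (B^{\wedge p})^{tC_p}
\qquad\text{and}\qquad
\Gamma \colon (B^{\wedge p})^{C_p} \longto (B^{\wedge p})^{hC_p}
$$
are $p$-adic equivalences.
\end{thm}

\begin{proof}
Let $Z = B/p$.  By Corollary~\ref{cor_H} and the exactness of~$R_+$, the Tate
diagonal is an equivalence for each $\tau_{<k} Z$.  Since $Z$ is bounded below,
the connectivity of $Z^{\wedge p} \to (\tau_{<k} Z)^{\wedge p}$ tends to
infinity with~$k$.  Lemma~\ref{lem_limit} then shows that $\epsilon_Z$ is an
equivalence.  By exactness, $\epsilon_Z$ is the mod~$p$ reduction
of~$\epsilon_B$, so $\epsilon_B$ is a $p$-adic equivalence.  The
square~\eqref{equ_square} shows that $\Gamma$ has the same fiber
as~$\epsilon_B$.
\end{proof}

\begin{remark}
The formal reduction in the proof of \cite[III.1.7]{NS} needs only the case
$B = H$ as input.  Together with Corollary~\ref{cor_H}, it therefore gives the
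same conclusion for every bounded below spectrum.
\end{remark}

\end{document}
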